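\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathcal E}

\title{Dynamic Approximate Unsplittable Flow on a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unsplittable flow on a path (UFP) is a central packing problem that generalizes both knapsack and weighted interval scheduling. It has a polynomial-time approximation scheme. For general capacities, however, the fastest constant-factor approximation that we know of takes time $O(n^4\log n)$ for $n$ tasks.

We give a \emph{fully dynamic} constant-factor approximation for UFP. An update may insert a task, delete a task, or change the capacity of an edge. The algorithm is deterministic and needs neither resource augmentation nor the no-bottleneck assumption. Its guarantees are as follows.
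\begin{itemize}
\item It maintains a $(143+\eps)$-approximate solution. The worst-case update time is polynomial in $1/\eps$ and in the logarithms of $n$, the length of the path and the largest input number.
\item Run offline, it is a constant-factor approximation in near-linear time whenever the input numbers are quasi-polynomially bounded.
\end{itemize}
\end{abstract}

\section{Introduction}

In unsplittable flow on a path (UFP) we are given a path with $m$ capacitated edges and $n$ tasks, each with a subpath, a demand and a weight. We must choose tasks of maximum total weight such that on every edge the chosen demands fit into the capacity. With a single edge this is knapsack, and with unit demands and capacities it is weighted independent set of intervals. If the path is read as a time line, UFP models the booking of a resource whose supply varies over time. The problem is strongly $\mathsf{NP}$-hard~\cite{BSW}.

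The first constant-factor approximations required uniform capacities~\cite{BBFNS} or the \emph{no-bottleneck assumption}, which says that no demand exceeds the smallest capacity~\cite{CCGK,CMS}. Without this assumption the natural linear program has integrality gap $\Omega(n)$~\cite{CCGK}. For the general problem, Bansal et al.~\cite{BFKS} obtained the ratio $O(\log n)$, and Bonsma, Schulz and Wiese~\cite{BSW} obtained $7+\eps$. Later work reached $2+\eps$~\cite{AGLW} and eventually a PTAS~\cite{GMW}. These algorithms fill large dynamic programming tables. Bonsma et al.\ also give a faster variant with constant ratio and running time $O(n^4\log n)$.

Bookings are made and cancelled, and the supply changes. Hence one would like to \emph{maintain} a good solution. For weighted intervals this is well understood: Henzinger, Neumann and Wiese~\cite{HNW} maintain a $(1+\eps)$-approximation in polylogarithmic time, and Compton, Mitrovi\'c and Rubinfeld~\cite{CMR} improved the update time to $\mathrm{poly}(\log n,1/\eps)$. For general UFP, to our knowledge, no constant ratio was known with sublinear update time, or even offline in near-linear time.

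\textbf{Our contributions.} We resolve both questions. Let $U$ bound the capacities and demands and let $W$ bound the weights. The notation $\Ot(\cdot)$ hides a fixed polynomial in $1/\eps$ and $\log(nmUW)$.

(1) We maintain a $(143+\eps)$-approximation under task insertions, task deletions and capacity changes, deterministically and in worst-case time $\Ot(1)$ per update (Theorem~\ref{thm:main}). The solution is stored implicitly. This is unavoidable, since one long heavy task can displace $\Omega(n)$ others. An estimate of the optimum is always available, and the solution $S$ can be listed in time $\Ot(1+|S|)$.

(2) Inserting the tasks one at a time gives an offline $(143+\eps)$-approximation in time $\Ot(n+m)$.

Table~\ref{tab} compares these bounds with earlier ones. The gain is in running time: our ratio is far from the offline ratios, and the polynomial hidden in $\Ot(\cdot)$ has large degree. Ratio $1+\eps$ in time $\Ot(1)$ for all $\eps$ is impossible unless $\mathsf{FPT}=\mathsf{W[1]}$, since it would give an efficient PTAS~\cite{Wiese}.

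\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Ratio & Offline time & Worst-case update time\\\hline
Grandoni et al.~\cite{GMW} & $1+\eps$ & polynomial for fixed $\eps$ & --\\
Bonsma et al.~\cite{BSW} & $O(1)$ & $O(n^4\log n)$ & --\\
Theorem~\ref{thm:main} & $143+\eps$ & $\Ot(n+m)$ & $\Ot(1)$\\\hline
\end{tabular}
\caption{Algorithms for UFP with arbitrary capacities. Offline one may assume $m=O(n)$.}
\label{tab}
\end{table}

\textbf{Techniques.} We decompose the path into a binary hierarchy of cells. Each cell stores a few partial solutions as pointers into smaller cells, and an update rebuilds one chain of cells from the bottom up. Positions in a cell are discretized by a grid that splits an estimate of the attainable weight evenly. These devices are due to Henzinger et al.~\cite{HNW}. As is usual for UFP, we treat a task according to whether its demand is large or small compared with the minimum capacity on its subpath.

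\emph{Large tasks.} These are the main difficulty. A large task may leave almost no room on some edge, so we cannot round its demand or the capacities. Bonsma et al.~\cite{BSW} draw large tasks as rectangles under the capacity profile and find disjoint ones by a dynamic program over corner-shaped regions. We use their corner recursion only in the analysis. We turn it into a two-coloring whose color classes are \emph{layered}: every connected part has one task on top of which all the others fit.

A layered set is a nested family of interval scheduling solutions, of depth $O(\log U)$. Evaluating it recursively would cost a polylogarithmic factor per level of nesting. We avoid this by cutting the tasks above a given task at an edge of low capacity, which none of them can use. In each cell and for each level, two candidate cut edges suffice. The two sides of the cut can therefore be looked up in tables. To fill the tables we use two ideas of Compton et al.~\cite{CMR}: we index the dynamic program by weight, and we move along the grid until no heavy object is in the way.

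\emph{Small tasks.} Here we use the local ratio technique of Bar-Noy et al.~\cite{BBFNS}, with an order of the tasks that follows the hierarchy. The tasks of a cell fall into $\Ot(1)$ groups, and we make one local ratio step per group. Only the weight-reducing phase runs during updates. The phase that selects tasks runs when a solution is requested.

\textbf{Other related work.} Dynamic interval scheduling on several machines, which is UFP with unit demands and uniform capacities, is studied in~\cite{CMR,GP}. Bhore and Chan~\cite{BC} give dynamic approximation algorithms for independent set of rectangles with update times of the form $n^{\delta}$. Applying such an algorithm to the rectangles of~\cite{BSW} would not support capacity changes, since one change can move $\Omega(n)$ rectangles.

\textbf{Problem definition and notation.} The edges are $1,\dots,m$, and edge $e$ has capacity $u(e)\in\{0,\dots,U\}$. An \emph{interval} is a set of consecutive edges. Task $i$ has an interval $P_i=[s_i,t_i]$, a demand $d_i\in\{1,\dots,U\}$ and a weight $w_i\in\{1,\dots,W\}$. It \emph{uses} the edges of $P_i$, and it \emph{lies in} $J$ if $P_i\subseteq J$. Its \emph{bottleneck} is $b_i:=\min_{e\in P_i}u(e)$. We write $d(S)$ and $w(S)$ for the total demand and weight of a set $S$. The \emph{load} of $S$ on $e$ is the total demand of its tasks that use $e$. The set is \emph{feasible} if no load exceeds the capacity, and $\OPT$ is the maximum weight of a feasible set. Two tasks \emph{overlap} if they use a common edge. The terms \emph{connected} and \emph{component} refer to this relation.

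We know $m$, $U$, $W$ and an upper bound $n$ on the number of tasks in advance. We assume that $1/\eps$ is a power of two. To \emph{round} a positive number means to keep its leading $\log_2(1/\eps)+1$ binary digits, which loses a factor of at most $1+\eps$. We round all weights, so only $\Ot(1)$ weight values can occur.

\section{Hierarchical Decomposition of the Path}
\label{sec:cells}

By adding edges of capacity $0$ we assume that $m=2^D-1$. The whole path is the root \emph{cell} $Q^*$. The middle edge of a cell $Q$ is its \emph{center} $c(Q)$. If $|Q|>1$, the two intervals that form $Q\setminus\{c(Q)\}$ are cells, the \emph{children} of $Q$. A nonempty interval $J$ \emph{belongs to} the smallest cell containing it. This is the unique cell with $c(Q)\in J\subseteq Q$. A task belongs to the same cell as its interval.

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item[(a)] Each edge is the center of exactly one cell. The cells containing it form a chain of length at most $D$.
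\item[(b)] For an interval $J$, only $O(D)$ cells meet $J$ without being contained in it, and only $O(D)$ cells are maximal among those contained in $J$.
\item[(c)] If $J$ belongs to a cell strictly containing $Q$ and meets an interval $I\subseteq Q$, then $J$ contains an end of $I$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate. In (b), a cell of the first kind contains an end of $J$, and a cell of the second kind is $Q^*$ or a child of a cell of the first kind. In (c), $J$ contains a center outside $Q$.
\end{proof}

\textbf{Data structures.} A capacity change can alter many bottlenecks, so we never store them. We use the following queries instead. The proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:ds}
Each of the following can be supported deterministically with worst-case time $\Ot(1)$ per update and query, after initialization in time $\Ot(m)$.
\begin{enumerate}
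\item[(a)] Given an edge and a number, find the nearest edge on either side, including the given edge, whose capacity is below that number.
\item[(b)] For a dynamic set of weighted points in constant dimension, find the total weight in a box, or list the points in a box with time $\Ot(1)$ per point.
\item[(c)] Consider a dynamic set of tasks, each with a fixed integer threshold $1\le g_i\le 9U$, under changing capacities. Among the tasks with $b_i\ge g_i$, find a heaviest one that lies in a given interval, or a heaviest one that belongs to a given cell.
\end{enumerate}
\end{lem}

\textbf{Algorithmic framework.} Each cell $Q$ holds a record. It is computed from the records of smaller cells inside $Q$, the tasks that lie in $Q$ and the capacities in $Q$. For a capacity change let $p$ be the changed edge. For a task update let $p$ be the center of the cell to which the task belongs. Records of cells that do not contain $p$ remain valid. We first update the structures of Lemma~\ref{lem:ds}. Then we rebuild the records of the at most $D$ cells containing $p$, smallest first. Thus it suffices to build one record in time $\Ot(1)$.

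\section{Large Tasks}
\label{sec:large}

Let $h:=\lfloor\log_2U\rfloor$ and $H:=h+1$. The \emph{level} of task $i$ is $\lambda_i:=\lfloor\log_2d_i\rfloor$. Put $T(k):=2^{k+3}$ for $k\ge0$ and $T(-1):=0$. Task $i$ is \emph{large} if $d_i\le b_i<T(\lambda_i)$ and \emph{small} if $b_i\ge T(\lambda_i)$. Every task in a feasible set is large or small.

For a \emph{floor} $y\in\{-1,\dots,h\}$ we say that task $i$ \emph{fits on} $y$ if
\[
\lambda_i>y\qquad\text{and}\qquad d_i+T(y)\le b_i .
\]
A set fits on $y$ if all its tasks do. Fitting on $y$ implies fitting on every smaller floor. An edge $e$ is \emph{$k$-low} if $u(e)<T(k)$. A large task $j$ uses a $\lambda_j$-low edge, whereas a task that fits on $\lambda_j$ uses none.

A set is \emph{layered} if it fits on $-1$ and each nonempty connected subset $C$ has a task $j$ such that $C\setminus\{j\}$ fits on $\lambda_j$. We call $j$ the \emph{base} of $C$. It is the unique task of minimum level in $C$. Subsets of layered sets are layered. Note that the tasks of a layered set need not be large.

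\begin{lem}\label{lem:layered}
\begin{enumerate}
\item[(a)] A layered set is feasible, and at most $H$ of its tasks use any one edge.
\item[(b)] A union of layered sets that lie in disjoint intervals is layered.
\item[(c)] If $S$ is layered and fits on $\lambda_j$, and $d_j\le b_j$, then $j\notin S$ and $S\cup\{j\}$ is layered.
\end{enumerate}
\end{lem}
\begin{proof}
The tasks that use an edge $e$ are connected. By repeatedly removing the base we order them as $j_1,\dots,j_p$ so that each fits on the levels of all earlier ones. The levels increase strictly, so $p\le H$. If $p\ge2$, the first $p-1$ demands sum to less than $2^{\lambda_{j_{p-1}}+2}<T(\lambda_{j_{p-1}})$. Hence the load is at most $b_{j_p}\le u(e)$, which also holds for $p=1$. Parts (b) and (c) follow from the definitions.
\end{proof}

Our algorithm competes with the best layered set of large tasks, up to an additive error $\eps\OPT$. Set $\delta:=\eps/(27H^2D^3)$.

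\textbf{Grids.} For a cell $Q$ let $a(c(Q))$ be the largest weight of a task $i$ with $d_i\le b_i$ that belongs to $Q$, or $0$ if there is none. Let $a(J):=\sum_{e\in J}a(e)$. Every task uses the center of its cell, so Lemma~\ref{lem:layered}(a) gives
\begin{equation}\label{eq:mass}
w(S)\le H\,a(J)\qquad\text{for every layered set $S$ that lies in $J$.}
\end{equation}
The cells at one depth are disjoint, so the tasks that define their values form a feasible set. Hence $a(Q^*)\le D\cdot\OPT$.

The \emph{grid} $Z(Q)$ consists of
\begin{itemize}
\item the position $\min Q-1$;
\item for $r=1,\dots,\delta^{-2}$, the first edge $e\in Q$ with $a([\min Q,e])\ge r\delta^2a(Q)$;
\item for each level $k$, the last $k$-low edge of $Q$ at or before $c(Q)$ and the first one at or after $c(Q)$, if they exist.
\end{itemize}
Then $|Z(Q)|=\Ot(1)$, and every interval $J\subseteq Q\setminus Z(Q)$ satisfies $a(J)\le\delta^2a(Q)$.

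\textbf{Entries, blocks and pieces.} For every floor $y$ the record of $Q$ contains a list $\E(Q,y)$ of \emph{entries}. An entry represents a layered set that fits on $y$. We store its weight and its \emph{span}, which is an interval of $Q$ in which the set lies. Every list contains the empty entry, whose span is empty.

A \emph{$y$-block of $Q$} consists of a task $j$ that lies in $Q$ and fits on $y$, together with two entries of $\E(Q,\lambda_j)$ with disjoint spans. Its span is the smallest interval containing $P_j$ and both spans, and its weight is the sum of the three weights. A \emph{piece} for $(Q,y)$ is one of the following:
\begin{itemize}
\item a $y$-block of a cell $Q'\subseteq Q$, where $Q'=Q$ is allowed;
\item an entry of $\E(Q',y)$ for a child $Q'$ of $Q$.
\end{itemize}
By Lemma~\ref{lem:layered}, pieces with disjoint spans together form a layered set that fits on $y$, and no task is counted twice. A $y$-block involves only floors greater than $y$. We therefore build the lists of $Q$ in decreasing order of $y$.

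\textbf{Computing the lists.} If $a(Q)=0$, each list contains only the empty entry. Otherwise let $\omega:=\delta^2H\,a(Q)$. From each $z\in Z(Q)$ we run a \emph{sweep} to the right. Set $f(0):=z$ and let $E_0$ be the empty entry. For $q=1,\dots,\delta^{-2}$, let $f(q)$ be the smallest $x\in Q$ for which the following holds: for some $q'<q$ with $f(q')$ defined, the interval $(f(q'),x]$ contains the span of a piece of weight at least $(q-q')\omega$. If there is no such $x$, then $f(q)$ is undefined. Otherwise the entry $E_q$ consists of this piece and the pieces of $E_{q'}$. It has span $(z,f(q)]$ and weight at least $q\omega$.

We also run the mirror-image sweep to the left from $z$. The list $\E(Q,y)$ collects the entries of all sweeps. Each entry is stored as a list of pointers to its pieces.

\begin{lem}\label{lem:time}
The record of a cell can be built in time $\Ot(1)$. The set $S$ represented by an entry can be listed in time $\Ot(1+|S|)$.
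\end{lem}
\begin{proof}
Lemma~\ref{lem:ds} and binary search give $a(c(Q))$ and $Z(Q)$. All lists have size $\Ot(1)$. For each pair $k>y$ we keep the tasks of level $k$ in the structure of Lemma~\ref{lem:ds}(c), with thresholds $d_i+T(y)$. Given a cell $Q'$ and an interval $J$, we can then find a heaviest $y$-block of $Q'$ with span in $J$ in time $\Ot(1)$. For each $k>y$ we query $J\cap Q'$ for a task and try all pairs of entries of $\E(Q',k)$.

The record of $Q$ also stores a heaviest $y$-block over all cells $Q'\subseteq Q$. We compute it before the sweeps for $y$, from one such search and the blocks stored at the children.

Now we can find a heaviest piece with span in a given $J\subseteq Q$ in time $\Ot(1)$. We scan the lists of the children, search the cells that meet $J$ without being contained in it, and read the stored blocks of the maximal cells in $J$ (Lemma~\ref{lem:cells}(b)). Binary search on $x$ then gives each value $f(q)$.

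To list an entry we follow its pointers and skip empty entries. Each step from an entry to another leads to a smaller cell or to a larger floor. The recursion thus has depth at most $D+H$, and every branch contains a task of $S$.
\end{proof}

\subsection{Analysis}

We first show that layered sets capture a constant fraction of the weight of the large tasks in any solution. Then we bound the error of the lists.

\textbf{A layered solution.} Call a set of large tasks \emph{stacked} if, whenever two of its tasks overlap, one fits on the level of the other. Such tasks then have different levels. The next lemma is a version of the partition theorem of Bonsma et al.~\cite{BSW} for our rounded floors.

\begin{lem}\label{lem:47}
Every feasible set of large tasks can be partitioned into $47$ stacked sets.
\end{lem}
\begin{proof}
Order the tasks by nondecreasing level. For each task $i$ fix an edge $e_i\in P_i$ of capacity $b_i$, and let $\ell_i:=b_i-d_i$. By feasibility, the other tasks that use $e_i$ have total demand at most $\ell_i$.

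Let $j$ precede $i$. The two \emph{conflict} if they overlap and $\ell_i<T(\lambda_j)$. If they overlap without conflict, then $T(\lambda_j)\le\ell_i<b_i<T(\lambda_i)$, so $i$ fits on $\lambda_j$. Hence it suffices to color the conflict graph. Direct a conflict from $i$ to $j$ if $e_i\in P_j$, and from $j$ to $i$ otherwise.

Consider the arcs from $i$ to earlier tasks $j$. Each such $j$ uses $e_i$ and has $d_j\ge T(\lambda_j)/8>\ell_i/8$. So there are at most $7$ of them.

Consider the arcs from $j$ to later tasks $i$ with $e_i>t_j$. All these tasks use $t_j$. Let $i^*$ be one with the smallest $e_{i^*}$. The others use $e_{i^*}$, so their total demand is at most $\ell_{i^*}<T(\lambda_j)$. Each has demand at least $2^{\lambda_j}=T(\lambda_j)/8$. Hence there are at most $7$ others, and at most $8$ such arcs. Symmetrically, there are at most $8$ arcs with $e_i<s_j$.

All outdegrees are thus at most $23$. Every subgraph therefore has a vertex of degree at most $46$, and $47$ colors suffice.
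\end{proof}

\begin{lem}\label{lem:two}
Every stacked set can be partitioned into two layered sets.
\end{lem}
\begin{proof}
We prove a stronger claim by induction on $|S|$, following the corner decomposition of~\cite{BSW}.

\emph{Claim.} Let $S$ be stacked, let $x\in\{0,\dots,m\}$, and let $y,y'$ be floors. Suppose that every task of $S$ using an edge $\le x$ fits on $y$, and every task of $S$ using an edge $>x$ fits on $y'$. Then $S$ can be partitioned into layered sets $A$ and $B$ such that
\begin{enumerate}
\item[(i)] every component of $A$ that uses an edge $\le x$ fits on $y$;
\item[(ii)] every component of $B$ that uses an edge $>x$ fits on $y'$.
\end{enumerate}
The lemma is the case $y=y'=-1$.

Let $S\neq\emptyset$. By reflecting the path and exchanging $A$ and $B$, we may assume $y\le y'$. Then $S$ fits on $y$, so (i) holds for any partition. Let $N$ be the set of tasks of $S$ that do not fit on $y'$. If $N$ is empty, (ii) also holds for any partition, and we replace $(x,y')$ by $(m,h)$, which makes $N=S$. So assume $N\ne\emptyset$. All tasks of $N$ end at or before $x$. Decrease $x$ to $\max_{i\in N}t_i$. This preserves the hypothesis and only strengthens (ii).

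Call $i\in N$ \emph{free} if every task of $S$ that uses an edge of $(t_i,x]$ fits on $\lambda_i$. A task of $N$ that ends at $x$ is free. Choose a free task $i$ of minimum level.

We show that no task of lower level overlaps $i$. Otherwise, let $j$ be such a task with the largest $t_j$. Since $i$ fits on $\lambda_j$ but not on $y'$, we have $\lambda_j<y'$, and so $j\in N$. Consider a task $i'\in S$ that uses an edge $e\in(t_j,x]$.
\begin{itemize}
\item If $i'=i$, then $i'$ fits on $\lambda_j$.
\item If $e>t_i$, then $i'$ fits on $\lambda_i$ because $i$ is free.
\item Otherwise $e\in P_i$, since $t_j\ge s_i$. Then $i'$ overlaps $i$ and $t_{i'}>t_j$. By the choice of $j$, the level of $i'$ is not lower than that of $i$. So $i'$ fits on $\lambda_i$.
\end{itemize}
As $\lambda_j<\lambda_i$, in all cases $i'$ fits on $\lambda_j$. Hence $j$ is free, contradicting the choice of $i$.

It follows that every task of $S\setminus\{i\}$ that uses an edge of $[s_i,x]$ fits on $\lambda_i$. Let $e$ be a $\lambda_i$-low edge of $P_i$. No other task of $S$ uses $e$. Split $S\setminus\{i\}$ into the set $S_1$ to the left of $e$ and the set $S_2$ to its right. The claim applies to $S_1$ with parameters $(s_i-1,y,\lambda_i)$ and to $S_2$ with parameters $(x,\lambda_i,y')$. Let $(A_1,B_1)$ and $(A_2,B_2)$ be the resulting partitions. Exchange the colors on the left and set
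\[
A:=B_1\cup\{i\}\cup A_2,\qquad B:=A_1\cup B_2 .
\]
The set $B$ is layered by Lemma~\ref{lem:layered}(b), and it inherits (ii) from $B_2$. A connected subset of $A$ without $i$ is contained in $B_1$ or in $A_2$, so it has a base. In a connected subset with $i$, every other task is in a component of $B_1$ or $A_2$ that uses an edge of $P_i$. Such a component fits on $\lambda_i$, by (ii) for $B_1$ and by (i) for $A_2$. So $i$ is a base, and $A$ is layered.
\end{proof}

\textbf{The error of the lists.} Call an interval $J\subseteq Q$ \emph{anchored in $Q$} if it is empty, or if it starts at $z+1$ or ends at $z-1$ for some $z\in Z(Q)$.

\begin{lem}\label{lem:sweep}
Let $a(Q)>0$ and let $J$ be anchored in $Q$. Suppose that $J$ contains the pairwise disjoint spans of $p$ pieces for $(Q,y)$ of total weight $X$. Then $\E(Q,y)$ has an entry with span in $J$ and weight at least $X-p\omega$.
\end{lem}
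\begin{proof}
By symmetry let $J$ start at $z+1$. Round the weights of the pieces down to multiples of $\omega$, discard those that become $0$, and order the rest from left to right. Let $q_t\omega$ be the rounded weight of the first $t$ pieces. By~\eqref{eq:mass}, $q_t\le\delta^{-2}$. By induction on $t$, the sweep from $z$ defines $f(q_t)$, and this value is at most the right end of the $t$-th span. The entry for the last $q_t$ is as required.
\end{proof}

Fix a layered set $S^*$ of large tasks. We define its \emph{clusters} recursively. The components of $S^*$ are clusters. If $C$ is a cluster with base $j$, then the components of $C\setminus\{j\}$ are clusters. Each $j\in S^*$ is the base of exactly one cluster. The edges used by that cluster form an interval $I_j$. Let $Q_j$ be the cell to which $I_j$ belongs.

We charge the error of two table lookups to each task. To this end, define
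\[
\eta:=9\delta H,\qquad \Psi(Q):=\sum_{\text{cells }Q'\subseteq Q}a(Q'),\qquad \hat w_j:=w_j-2\eta\Psi(Q_j).
\]

\begin{lem}\label{lem:lists}
Let $J$ be anchored in $Q$. Let $S\subseteq S^*$ lie in $J$ and fit on $y$, and suppose that all components of $S$ are clusters. Then $\E(Q,y)$ has an entry with span in $J$ and weight at least $\hat w(S)-\eta\Psi(Q)$.
\end{lem}
\begin{proof}
We use induction in the order in which the lists are built. If $S$ is empty, the empty entry suffices. Otherwise $a(Q)>0$.

\emph{Step 1: every component $C$ of $S$, with base $j$, can be replaced by a block with span in $I_j$ and weight at least $\hat w(C)$.} The interval $I_j$ contains $c(Q_j)$. It also contains a $\lambda_j$-low edge, because $j$ is large. Hence it contains a $\lambda_j$-low edge $z\in Z(Q_j)$. The set $C\setminus\{j\}$ fits on $\lambda_j$ and so does not use $z$. Each of its components therefore lies in one of the two intervals that form $I_j\setminus\{z\}$. Both intervals are anchored in $Q_j$. Since $Q_j\subseteq Q$ and $\lambda_j>y$, the induction hypothesis gives an entry of $\E(Q_j,\lambda_j)$ in each. With $j$ they form a $y$-block of $Q_j$ of weight at least
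\[
w_j+\hat w(C\setminus\{j\})-2\eta\Psi(Q_j)=\hat w(C).
\]

\emph{Step 2: few pieces suffice.} Let $M:=H\,a(Q)$, so that $\omega=\delta^2M$. Call a component of $S$ \emph{heavy} if its weight is at least $\delta M$, and \emph{light} otherwise. By~\eqref{eq:mass}, at most $1/\delta$ components are heavy. If a component uses $c(Q)$, replace it by its block. Every other component lies in a child of $Q$.

Consider a child $Q'$ that contains a component, and let $J'$ be the smallest interval containing all components that lie in $Q'$. Let $z$ be the leftmost edge of $Z(Q')\cap J'$ that no heavy component uses. If $z$ exists, we do two things.
\begin{itemize}
\item We replace the union $S'$ of the components in $J'$ to the right of $z$ by one entry of $\E(Q',y)$. By induction there is one with span in $(z,\max J']$ and weight at least $\hat w(S')-\eta\Psi(Q')$.
\item We discard the component that uses $z$, if there is one. It is light.
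\end{itemize}
Let $J''$ be the part of $J'$ to the left of $z$, or $J'$ if $z$ does not exist. Suppose that $p'$ heavy components lie in $J''$. We replace them by their blocks and discard the light components in $J''$. Every edge of $Z(Q')\cap J''$ is used by one of these heavy components. So removing their edges from $J''$ leaves at most $p'+1$ intervals, none of which meets $Z(Q')$. By~\eqref{eq:mass}, the components discarded in each of them weigh at most $H\delta^2a(Q')\le\omega$ in total.

Over both children we have discarded weight at most $2\delta M+(1/\delta+2)\omega$. We are left with at most $1/\delta+3$ pieces with disjoint spans in $J$, so Lemma~\ref{lem:sweep} loses at most $(1/\delta+3)\omega$ more. These losses add up to $(4\delta+5\delta^2)M\le\eta\,a(Q)$. Since $\hat w_j\le w_j$ for all $j$, we obtain an entry of weight at least
\[
\hat w(S)-\eta\sum_{\text{children }Q'}\Psi(Q')-\eta\,a(Q)=\hat w(S)-\eta\Psi(Q).\qedhere
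\]
\end{proof}

\begin{thm}\label{thm:large}
In worst-case time $\Ot(1)$ per update we can maintain a feasible set and its weight $V$, such that every feasible set of large tasks weighs at most $94(V+\eps\OPT)$. The maintained set $S$ can be listed in time $\Ot(1+|S|)$.
\end{thm}
\begin{proof}
We take a heaviest entry of $\E(Q^*,-1)$. Lemmas~\ref{lem:layered} and~\ref{lem:time} give feasibility and the running times. By Lemmas~\ref{lem:47} and~\ref{lem:two}, it suffices to show $V\ge w(S^*)-\eps\OPT$ for every layered set $S^*$ of large tasks.

The clusters that use a given edge are nested, and their bases have distinct levels. So each cell equals $Q_j$ for at most $H$ tasks $j$. Moreover, $\sum_Q\Psi(Q)\le D\,\Psi(Q^*)$ and $\Psi(Q^*)\le D\,a(Q^*)\le D^2\OPT$. The interval $Q^*$ is anchored in $Q^*$, so Lemma~\ref{lem:lists} yields
\[
w(S^*)-V\le 2\eta\sum_{j\in S^*}\Psi(Q_j)+\eta\Psi(Q^*)\le3\eta HD^3\,\OPT=\eps\OPT.\qedhere
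\]
\end{proof}

\section{Small Tasks}
\label{sec:small}

For $3\le k\le h$, \emph{class $k$} consists of the tasks with $2^k\le b_i<2^{k+1}$ and $d_i<2^{k-2}$. Every small task is in exactly one class. We treat the classes separately, so fix $k$ and let $\kappa:=2^{k-2}$.

A feasible set of tasks of class $k$ has load at most $16\kappa$ on every edge $e$ (compare~\cite{BSW}). Indeed, each of its tasks that uses $e$ also uses the nearest edge of capacity below $2^{k+1}=8\kappa$ on one of the two sides of $e$, possibly $e$ itself. Our solution for class $k$ will have load below $2\kappa$.

\textbf{Groups.} We partition the tasks of class $k$ that belong to a cell $Q$ into groups. Each group $G$ gets a \emph{span} $I_G$ with $c(Q)\in I_G\subseteq Q$ and a \emph{gain} $r_G\ge0$. It puts mass $r_G$ on each of the two ends of $I_G$. If the ends coincide, we count both. Let $\mu_Q(J)$ be the mass put on $J$ by the groups of cells strictly contained in $Q$.

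To form the groups of $Q$, we mark the following edges of $Q$:
\begin{itemize}
\item the center $c(Q)$;
\item on each side of $c(Q)$, including $c(Q)$, the nearest edge of capacity below $2^k$ and the nearest edge of capacity below $2^{k+1}$;
\item for $r=1,\dots,D/\eps$, the first edge $e$ with $\mu_Q([\min Q,e])\ge r(\eps/D)\mu_Q(Q)$.
\end{itemize}
A \emph{segment} is a single marked edge or a maximal unmarked interval of $Q$. Two tasks are in the same group if they start in the same segment, end in the same segment and have the same rounded value of $w_i/d_i$. We denote this value by $\sigma_G$ and ignore empty groups. The span $I_G$ is the smallest interval containing both segments. For $i\in G$, the set $I_G\setminus P_i$ is contained in at most two unmarked segments, so
\begin{equation}\label{eq:span}
\mu_Q(I_G)\le\mu_Q(P_i)+(2\eps/D)\,\mu_Q(Q).
\end{equation}

\textbf{Gains.} We process the groups of $Q$ in any order. Let $\rho_G$ be the total gain of the groups of $Q$ that precede $G$. Define
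\[
\pi_G:=\frac{\mu_Q(I_G)+\rho_G}{\kappa},\qquad
\bar d_G:=\min\{d(G),\kappa\},\qquad
r_G:=\max\{0,\sigma_G-\pi_G\}\cdot\bar d_G .
\]
A group is \emph{active} if $r_G>0$. The record of $Q$ stores these numbers, the order of the groups, and the total gain of all cells contained in $Q$. Let $R_k$ be the total gain of all groups of class $k$.

\textbf{The solution.} When a solution is requested, we visit every cell before its children, and the active groups of a cell in reverse order. Let $x_G$ be the demand selected from $G$, which is initially $0$. On reaching a group $G$ of cell $Q$, we compute
\[
\Lambda_G:=\sum_{\substack{G'\text{ in }Q\\ \text{after }G}}x_{G'}
\;+\sum_{\substack{G'\text{ in a cell}\\ Q'\supsetneq Q}}x_{G'}\cdot(\text{number of ends of $I_G$ in $I_{G'}$}).
\]
Here ``after'' refers to the order in which the gains were computed. While $\Lambda_G+x_G<\kappa$ and $G$ has an unselected task, we select such a task. Let $S_k$ be the selected set.

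\begin{lem}\label{lem:smalltime}
The record of a cell can be built in time $\Ot(1)$, and $S_k$ can be listed in time $\Ot(1+|S_k|)$.
\end{lem}
\begin{proof}
We keep the masses as weighted points whose coordinates are the position and the depth of the cell. Rebuilding a cell replaces its points. Then $\mu_Q(J)$ is a range sum, and the marks are found by Lemma~\ref{lem:ds} and binary search.

For a task that belongs to $Q$, its two segments determine whether $2^k\le b_i<2^{k+1}$, because the relevant edges are marked. So each of the $\Ot(1)$ groups is a box in the coordinates $s_i$, $t_i$, $d_i$ and rounded $w_i/d_i$. Lemma~\ref{lem:ds}(b) gives $d(G)$ and lists the tasks of $G$. The gains are dyadic rationals with $\Ot(1)$ bits, since each step adds $\Ot(1)$ bits and every chain of dependent groups has length $\Ot(1)$.

To list $S_k$ quickly, we skip cells inside which nothing will be selected. Before entering $Q$, let $\Lambda(e)$ be the sum of $x_{G'}$ over the groups $G'$ of cells strictly containing $Q$ with $e\in I_{G'}$. We enter $Q$ only if some active group $G$ with $I_G\subseteq Q$ satisfies $\Lambda(\min I_G)+\Lambda(\max I_G)<\kappa$. If there is no such group, nothing is selected in $Q$ or below. If there is one, then a task is selected in $Q$ or below, at the latest on reaching $G$.

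The function $\Lambda$ has $\Ot(1)$ constant pieces. The test therefore takes $\Ot(1)$ range queries on the points $(\min I_G,\max I_G)$ of the active groups, which we also maintain. We enter at most $D|S_k|$ cells.
\end{proof}

\subsection{Analysis}

\begin{lem}\label{lem:primal}
The set $S_k$ has load below $2\kappa$ on every edge, and $w(S_k)\ge R_k$.
\end{lem}
\begin{proof}
Fix an edge $e$ and consider the last selected task that uses it, say from group $G$ of cell $Q$. Every task selected earlier that uses $e$ belongs to a cell containing $Q$. If that cell is not $Q$, the task uses an end of $I_G$ by Lemma~\ref{lem:cells}(c). So before the last selection the load on $e$ was at most $\Lambda_G+x_G<\kappa$. The last task adds less than $\kappa$.

For the weight, let all sums run over active groups. Exchanging the order of summation gives $\sum_G\pi_Gx_G=\sum_Gr_G\Lambda_G/\kappa$. Hence
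\[
w(S_k)\ge\sum_G\sigma_Gx_G=\sum_G\Bigl(\frac{r_G}{\bar d_G}+\pi_G\Bigr)x_G
=\sum_Gr_G\Bigl(\frac{x_G}{\bar d_G}+\frac{\Lambda_G}{\kappa}\Bigr).
\]
For each active group, either $x_G=d(G)\ge\bar d_G$ or $x_G+\Lambda_G\ge\kappa$. Since $\bar d_G\le\kappa$, the last bracket is at least $1$ in both cases.
\end{proof}

\begin{lem}\label{lem:dual}
Every feasible set $O$ of tasks of class $k$ has $w(O)\le(1+\eps)(49+64\eps)R_k$.
\end{lem}
\begin{proof}
Write $o_G:=d(O\cap G)$. For every group we have $\sigma_G\le\pi_G+r_G/\bar d_G$. Thus
\[
\frac{w(O)}{1+\eps}\le\sum_G\sigma_Go_G\le
\sum_Q\sum_{G\text{ in }Q}o_G\Bigl(\frac{\rho_G}{\kappa}+\frac{r_G}{\bar d_G}\Bigr)
+\sum_Q\sum_{G\text{ in }Q}o_G\frac{\mu_Q(I_G)}{\kappa}.
\]
All tasks that belong to $Q$ use $c(Q)$, so $\sum_{G\text{ in }Q}o_G\le16\kappa$.

Let $r(Q)$ be the total gain of the groups of $Q$. Considering the two possible values of $\bar d_G$ shows that $o_Gr_G/\bar d_G\le o_Gr_G/\kappa+r_G$. Since $\rho_G+r_G\le r(Q)$, cell $Q$ contributes at most $17r(Q)$ to the first sum. That sum is therefore at most $17R_k$.

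Let $\mu(J)$ be the mass put on $J$ by all groups, so that $\mu(Q^*)=2R_k$. By~\eqref{eq:span}, the second sum is at most
\[
\frac1\kappa\sum_{i\in O}d_i\,\mu(P_i)+\frac{32\eps}{D}\sum_Q\mu_Q(Q)\le 32R_k+64\eps R_k .
\]
Here we used that $O$ has load at most $16\kappa$ on each edge, and that each edge is in at most $D$ cells.
\end{proof}

\begin{thm}\label{thm:small}
In worst-case time $\Ot(1)$ per update we can maintain a number $R$ such that every feasible set of small tasks weighs at most $(49+O(\eps))R$. A feasible set $S$ with $w(S)\ge R$ can be listed in time $\Ot(1+|S|)$.
\end{thm}
\begin{proof}
Let $R:=\sum_kR_k$ and $S:=\bigcup_kS_k$. Class $k$ uses only edges with $u(e)\ge2^k$. So the load of $S$ on $e$ is at most $\sum_{k:\,2^k\le u(e)}2^{k-1}\le u(e)$. The remaining claims follow from Lemmas~\ref{lem:smalltime}--\ref{lem:dual}.
\end{proof}

\section{Arbitrary Tasks}

We run both algorithms on all tasks and use the better result. Neither algorithm needs to be told which tasks are currently large or small.

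\begin{thm}\label{thm:main}
There is a deterministic algorithm for UFP that, after initialization in time $\Ot(m)$, handles task insertions, task deletions and capacity changes in worst-case time $\Ot(1)$. It maintains a number $v$ with $\OPT/(143+\eps)\le v\le\OPT$. On request, it lists a feasible set $S$ with $w(S)\ge v$ in time $\Ot(1+|S|)$. In particular, a $(143+\eps)$-approximate solution can be computed offline in time $\Ot(n+m)$.
\end{thm}
\begin{proof}
Let $v:=\max\{V,R\}$, and split an optimal solution into its large and small tasks. Theorems~\ref{thm:large} and~\ref{thm:small} give
\[
\OPT\le94(v+\eps\OPT)+(49+O(\eps))v .
\]
For small $\eps$ this implies $\OPT\le(143+O(\eps))v$. Rounding the weights costs another factor $1+\eps$. Scaling $\eps$ by a constant completes the proof.
\end{proof}

\appendix
\section{Omitted Proofs}
\label{app}

\subsection{Proof of Lemma~\ref{lem:ds}}

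For (a), store the minimum capacity of each cell and use binary search. Part (b) is provided by dynamic range trees~\cite{WL}. For (c) we use a two-sided form of the standard method for maintaining staircases~\cite{OvL}.

\textbf{One cell and one weight.} Fix a cell $Q$ with center $c$, and consider the tasks of one weight value that belong to $Q$. Give task $i$ the \emph{key} $g_i$, and give edge $e\in Q$ the key $u(e)+1$. An edge \emph{obstructs} $i$ if it is in $P_i$ and its key is at most $g_i$. Then $b_i\ge g_i$ if and only if no edge obstructs $i$.

For a dyadic range $X$ of keys, let $l_X$ be the last edge at or before $c$ with key in $X$, or $\min Q-1$ if there is none. Let $r_X$ be the first such edge at or after $c$, or $\max Q+1$ if there is none. All our tasks use $c$. So task $i$ avoids all edges with key in $X$ exactly when $l_X<s_i$ and $t_i<r_X$.

Let $F(X,l,r)$ be the statement that some task $i$ with key in $X$ has $l<s_i$ and $t_i<r$ and is not obstructed by an edge with key in $X$. If $X$ is a single key, this is one range query. If $X$ has lower half $X_0$ and upper half $X_1$, then
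\[
F(X,l,r)=F(X_0,l,r)\ \vee\ F\bigl(X_1,\max\{l,l_{X_0}\},\min\{r,r_{X_0}\}\bigr).
\]
At $X$ we store $l_X$ and $r_X$. We also store the smallest $r'$ for which $F(X_1,l_{X_0},r')$ holds and the largest $l'$ for which $F(X_1,l',r_{X_0})$ holds, if they exist, each with a witnessing task. Then only one of the two terms requires recursion.
\begin{itemize}
\item If $l\ge l_{X_0}$ and $r\le r_{X_0}$, a task strictly between $l$ and $r$ avoids all edges with key in $X_0$. The first term is then a range query on $(g_i,s_i,t_i)$.
\item Otherwise the second term has left argument $l_{X_0}$ or right argument $r_{X_0}$. Since $F$ is monotone in both arguments, a stored value decides this term.
\end{itemize}
Thus we evaluate $F$, and find a witness, in $O(\log U)$ steps of time $\Ot(1)$ each.

We store only the ranges that contain a key. The data at $X$ depends only on the tasks and edges with key in $X$. Inserting or deleting a key therefore affects $O(\log U)$ ranges. We recompute these from the bottom up, finding the two stored values by binary search with evaluations of $F(X_1,\cdot,\cdot)$. A capacity change deletes one key and inserts another.

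\textbf{All cells and weights.} We keep this structure for every cell and each of the $\Ot(1)$ weight values. An update affects $\Ot(1)$ of the structures. Evaluating $F$ on the full key range for each weight gives a heaviest unobstructed task that belongs to a given cell and lies in a given interval. Each cell also stores a heaviest unobstructed task that lies in it, which we recompute along the updated chain of cells. To answer a query for an interval $J$, we query the cells that meet $J$ without being contained in it, and we read the stored tasks of the maximal cells in $J$. By Lemma~\ref{lem:cells}(b) this takes time $\Ot(1)$. \qed

\end{document}
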